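\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\eu}{eu}

\title[Symplectic small covers over barycentric subdivisions]{Symplectic small covers over barycentric subdivisions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every convex $4$-polytope and every triangulated $3$-sphere determines an aspherical small cover over its barycentric subdivision.
We give a complete criterion for these manifolds to be symplectic.
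Symplecticity is equivalent to the existence of a Seiberg--Witten basic class, and also to equality in a combinatorial inequality for orderings of the vertices and the $3$-cells.
In particular, the Tomei manifold of isospectral symmetric tridiagonal $5\times5$ matrices is symplectic.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{small cover}, in the sense of Davis and Januszkiewicz~\cite{DJ}, is a closed $n$-manifold assembled from $2^n$ copies of a simple polytope, or of the cone dual to a simplicial sphere.
Since the construction is combinatorial, one would like to read off from the combinatorics whether the manifold is symplectic.

Ishida~\cite{Ishida} did this over cubes.
In dimension four, Choi~\cite{Choi} did it over products of two polygons, showed that only flag spheres can occur, and found a further example of the form $S^1\times N$.
Products of more polygons are studied in~\cite{Choi2}.
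The symplectic examples in these papers are all finitely covered by products, and the general flag case is left open.

In this paper we treat the basic source of flag spheres, barycentric subdivision.
Let $X$ be a regular cell decomposition of $S^3$ whose graph and dual graph have no multiple edges.
Boundaries of convex $4$-polytopes and triangulations of $S^3$ are of this kind.
Coloring the barycenters by dimension gives an orientable aspherical small cover $M(X)$.
For the boundary of the simplex it is the \emph{Tomei manifold} of real symmetric tridiagonal $5\times5$ matrices with a fixed simple spectrum~\cite{Tomei,Davis}.
This manifold is far from being a product: by a theorem of Gaifullin~\cite{Gaifullin}, its finite covers dominate all closed oriented $4$-manifolds.

Order the vertices of $X$, and order its $3$-cells.
Orient each edge $e$ towards its later vertex, and each $2$-cell $f$ as part of the boundary of the earlier of its two $3$-cells.
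We show that the incidence numbers always satisfy
\begin{equation}\label{eq:main}
    \sum_{e\subset f}[f:e]\le \tfrac14\,\chi(M(X)).
\end{equation}
Our main result is that \emph{$M(X)$ is symplectic if and only if equality holds for some pair of orderings, and that otherwise all its Seiberg--Witten invariants vanish}.
See Theorem~\ref{thm:main}.

For a triangulation with $m$ vertices, the criterion says that for some ordering of the vertices an associated directed graph becomes acyclic after deleting $m-2$ arrows.
See Corollary~\ref{cor:simplicial}.
It holds for cyclic polytopes, for the cube, and for all pyramids.
Hence the Tomei manifold is symplectic, although none of its finite covers is dominated by a product or by a K\"ahler manifold.
See Corollary~\ref{cor:tomei}.
The criterion fails for every triangulation containing a knotted cycle of three edges.
See Corollary~\ref{cor:knot}.

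The obstruction comes from the adjunction inequality, which Lin and Martelli~\cite{LM1} used in a similar way for the Davis hyperbolic manifold; see also their symplectic hyperbolic orbifolds~\cite{LM2}.
We bound the square of a basic class by a count of sources in the spirit of Kalai~\cite{Kalai}, and the equality case tells us how to build $X$ one cell at a time.
We follow this process symplectically.
Each step is a variant of Gompf's sum~\cite{Gompf}, modeled on the excision cobordisms of Kronheimer and Mrowka~\cite{KM2}.
The surfaces needed for the next step are made symplectic inside a fibered hypersurface, by the foliation theory of Roussarie, Thurston and Sullivan.

\section{Preliminaries}

Cohomology has real coefficients unless otherwise stated.
All manifolds have dimension at most four, so we pass freely between PL and smooth structures.
A \emph{face} is a $2$-cell, and a \emph{cycle} in a graph is an oriented simple closed edge path.
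We write $|\gamma|$ and $|f|$ for numbers of edges.

\subsection{Small covers over barycentric subdivisions}
Let $Z$ be a regular cell decomposition of $S^d$, where $1\le d\le3$, and let $K$ be its barycentric subdivision.
Give the barycenter of an $i$-cell the color $i$, and send it to the $i$th basis vector $r_i$ of $\Z_2^{d+1}$.
The resulting small cover $M(Z)$ is orientable and aspherical, and each $r_i$ reverses its orientation~\cite{Davis,DJ}.
Dual decompositions give the same manifold.
We use two models.

The \emph{chamber} $P(Z)$ is a $(d+1)$-ball whose boundary is divided into the handles of $Z$.
These are its \emph{facets}, and the facet of an $i$-cell has color $i$.
The manifold $M(Z)$ consists of copies of $P(Z)$ indexed by $g\in\Z_2^{d+1}$, with the copies $g$ and $g+r_i$ glued along the facets of color $i$.
The facet of a $d$-cell $\sigma$ is $P(\partial\sigma)$.
Its preimage is a two-sided hypersurface $M(\partial\sigma)$, the \emph{wall} of $\sigma$.
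Distinct walls are disjoint.

For the cubical model, let $\Theta_i$ be the graph with two vertices and one edge for each $i$-cell, all edges having the same direction.
Then $M(Z)\subset\Theta_0\times\dots\times\Theta_d$ is the union of the cubes indexed by the flags of $Z$.
A function $a$ on the $i$-cells is a $1$-cochain on $\Theta_i$, and so gives a class $[a]\in H^1(M(Z))$.

For a set $I$ of colors, let $K_I$ be the corresponding full subcomplex.
Splitting the cubical cochains into characters gives the formula of~\cite{CP},
\begin{equation}\label{eq:hochster}
    H^n(M(Z))\cong\bigoplus_I\widetilde H^{n-1}(K_I).
\end{equation}
By Alexander duality, only $|I|=1$ contributes to $H^1$, so $H^1(M(Z))=\bigoplus_iH^1(\Theta_i)$.
For $d=3$, only $|I|=2$ contributes to $H^2$.
Thus each class in $H^2$ is represented by a cocycle which takes a single value $k(c,c')$ on the four parallel squares indexed by cells $c\subset c'$.

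For a cycle $\gamma$ we write $\Sigma_\gamma=M(\gamma)$.
This surface has Euler characteristic $4-2|\gamma|$, and it is oriented by the direction of $\gamma$.
For an oriented face we put $\Sigma_f=\Sigma_{\partial f}$.
For a cell decomposition $S$ of $S^2$ we write $N(S)=M(S)$.

\subsection{Symplectic forms and foliations}
We use the following known results.

\begin{theorem}[\cite{Taubes,KM1,OS}]\label{thm:SW}
Let $M$ be a closed oriented $4$-manifold with $b_2^+>1$.
If $M$ is symplectic, it has a Seiberg--Witten basic class.
Every basic class $k$ is characteristic, satisfies $k^2\ge2\chi(M)+3\operatorname{sign}(M)$, and satisfies $|k(\Sigma)|\le-\chi(\Sigma)$ for each smoothly embedded closed connected oriented surface $\Sigma$ of positive genus and square zero.
\end{theorem}

\begin{theorem}[\cite{Roussarie,Thurston}]\label{thm:RT}
Let $N$ be a closed oriented $3$-manifold fibered over $S^1$ with aspherical fibers, and let $\eu$ be the Euler class of the fibers.
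Let $\Sigma$ be a disjoint union of closed oriented surfaces of genus at least two in $N$, none isotopic to a fiber.
If $\eu$ evaluates on each component to its Euler characteristic, then, after an isotopy, $\Sigma$ is tangent to the fibers only at finitely many saddles, at all of which the two orientations agree.
\end{theorem}

Indeed, Thurston's inequality makes the components incompressible, and Roussarie--Thurston general position leaves only saddle tangencies.
If $I_+$ and $I_-$ are the sums of the indices at the positive and the negative tangencies, then
\begin{equation}\label{eq:index}
    \chi(\Sigma)=I_++I_-\quad\text{and}\quad \eu(\Sigma)=I_+-I_-,
\end{equation}
so there are no negative saddles.

\begin{theorem}[\cite{Sullivan}]\label{thm:Sullivan}
For an oriented foliation of a closed manifold, a cohomology class which is positive on the cycle of every nonzero transverse invariant measure is represented by a closed form which is positive on the leaves.
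\end{theorem}

If the foliation is defined by a nowhere zero closed $1$-form $\alpha$ on a connected oriented $3$-manifold, the condition on a class $b$ is simply $[\alpha]\cdot b>0$.

Finally, a symplectic form near a closed cooriented hypersurface is determined up to isotopy by its restriction and its orientation~\cite{Gotay}.
So symplectic manifolds can be glued by an orientation-reversing identification of boundary components which matches the restricted $2$-forms.

\section{The adjunction obstruction}

From now on, $X$ is a regular cell decomposition of the oriented $3$-sphere whose graph $\Gamma$ and dual graph $\Gamma^\ast$ have no multiple edges.
Let $V,E,F,C$ be its numbers of cells of dimensions $0,1,2,3$, and put
$$
    \kappa=\sum_f(|f|-2)-2V+4.
$$
Counting cubes gives $\chi(M(X))=16-4f_0(K)+f_3(K)$.
Here $f_3(K)=4\sum_f|f|$, and $f_0(K)=2(V+F)$ because $V+F=E+C$.
Hence $\chi(M(X))=4\kappa$.
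In particular, $X$ and its dual have the same $\kappa$.

\begin{definition}
An integral $1$-cochain $u$ on a graph is \emph{admissible} if $u(\gamma)\le|\gamma|-2$ for every cycle $\gamma$.
A cycle is \emph{tight} if equality holds.
\end{definition}

The inequality then holds for every closed walk of positive length.
Admissibility is unchanged by negation or by adding an integral coboundary.
An ordering of the vertices gives an admissible cochain, with value $1$ on ascending edges.
Its tight cycles are those with exactly one descending edge.

For $1$-cochains $u$ on $\Gamma$ and $w$ on $\Gamma^\ast$, set
$$
    \langle u,w\rangle=\sum_f w(\sigma,\tau)\,u(\partial f),
$$
where $\sigma,\tau$ are the $3$-cells containing $f$, and $f$ is oriented as part of $\partial\sigma$.
This number is unchanged by adding coboundaries.
It is a signed sum over the pairs $e\subset f$, so up to an overall sign it is also unchanged by passing to the dual decomposition.
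If $u$ and $w$ come from orderings, it is the left side of~\eqref{eq:main}.

\begin{proposition}\label{prop:obstruction}
We have $b_2^+(M(X))>1$.
If $M(X)$ has a basic class, then there are admissible cochains $u$ on $\Gamma$ and $w$ on $\Gamma^\ast$ with $\langle u,w\rangle\ge\kappa$.
\end{proposition}
\begin{proof}
Each of the six graphs $K_{ij}$ contains a cycle, so $b_2\ge6$ by~\eqref{eq:hochster}.
The signature is zero because $r_0$ reverses the orientation.
Hence $b_2^+\ge3$.

Let $k$ be a basic class, represented as after~\eqref{eq:hochster}.
We also regard $k$ as a $1$-cochain on $K$, whose edges are directed towards the larger cell.
Let $L$ be a cycle in $K_{ij}$.
Fix vertices of the other two graphs $\Theta_l$.
The squares indexed by the edges of $L$ then form a closed orientable surface $\Sigma$ with $\chi(\Sigma)=4-|L|$ and $k(\Sigma)=k(L)$.
Since $r_i$ sends $[\Sigma]$ to $-[\Sigma]$ and reverses the orientation of $M(X)$, we have $[\Sigma]^2=0$.

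The surface is locally flat except possibly at its four vertices, where it is the cone on the knot $L$.
These singularities cancel in pairs, as in~\cite{FM}.
Join the two pairs of vertices exchanged by $r_i$ by two edges of $\Sigma$.
The boundary of an $r_i$-invariant regular neighborhood of either edge meets $\Sigma$ in the connected sum of $L$ with its reversed mirror image.
This knot is slice, so we may replace the part of $\Sigma$ inside the neighborhood by a smooth disk.
The genus and the homology class do not change.
Theorem~\ref{thm:SW} now gives
\begin{equation}\label{eq:adj}
    |k(L)|\le|L|-4\quad\text{and}\quad k(L)\in2\Z .
\end{equation}

The class $k$ is represented by a form which is constant on each cube.
Integrating its square gives
\begin{multline*}
    k^2=\pm2\sum_{p\subset e\subset f\subset\sigma}[e:p][f:e][\sigma:f]\\
    \cdot\bigl(k(p,e)k(f,\sigma)-k(p,f)k(e,\sigma)+k(p,\sigma)k(e,f)\bigr).
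\end{multline*}
For fixed $e\subset\sigma$, the signed sum of the four numbers $k(p,f)$ is, up to sign, the value of $k$ on a $4$-cycle of $K_{02}$.
It vanishes by~\eqref{eq:adj}.
The same holds for the four numbers $k(p,\sigma)$ with $e\subset f$ fixed.
So only the first product contributes.

For an edge $e$ from $p$ to $q$, and a face $f$ between $\sigma$ and $\tau$, put
$$
    2u(e)=k(q,e)-k(p,e)\quad\text{and}\quad 2w(\sigma,\tau)=k(f,\sigma)-k(f,\tau).
$$
After changing the sign of $w$ if necessary, $8\langle u,w\rangle=k^2\ge2\chi(M(X))=8\kappa$.
The graphs $K_{01}$ and $K_{23}$ are the barycentric subdivisions of $\Gamma$ and $\Gamma^\ast$.
By~\eqref{eq:adj}, $u$ and $w$ have integral periods, and they become admissible after adding real coboundaries.
\end{proof}

\section{A sharp inequality for cell decompositions}

In this section $u$ and $w$ are admissible cochains on $\Gamma$ and $\Gamma^\ast$.
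We prove the reverse inequality $\langle u,w\rangle\le\kappa$ and analyze the case of equality.

\subsection{The inequality}
Let $B$ be a set of faces of a $3$-cell $\sigma$, oriented as in $\partial\sigma$.
Let $i(B)$ be the number of vertices interior to their union in $\partial\sigma$, and put
$$
    \varphi(B)=\sum_{f\in B}(|f|-2)-2i(B).
$$
Euler's formula gives $\varphi(\partial\sigma)=-4$.
Components of $B$ are taken with respect to adjacency along edges.

\begin{lemma}\label{lem:disk}
If $B\ne\partial\sigma$, then $u(\partial B)\le\varphi(B)$.
If equality holds, every component of $B$ is a disk with tight boundary.
\end{lemma}
\begin{proof}
Both sides are additive over components, so assume that $B$ is connected and nonempty.
Its interior $B^\circ$ is a connected noncompact surface, and therefore
$$
    \varphi(B)=|\partial B|-2\chi(B^\circ)\ge|\partial B|-2.
$$
The chain $\partial B$ is a sum of $n\ge1$ edge-disjoint cycles, so $u(\partial B)\le|\partial B|-2n$.
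Equality forces $\partial B$ to be a single tight cycle.
\end{proof}

Give the step from $\sigma$ to $\tau$ in $\Gamma^\ast$ the cost $\ell(\sigma,\tau)=1-w(\sigma,\tau)$.
Every closed walk of positive length has cost at least $2$.
So there is a least cost $d(\rho,\sigma)$ of a walk from $\rho$ to $\sigma$.
Fix a $3$-cell $\rho$, the \emph{root}, and define
$$
    w_\rho(\sigma,\tau)=w(\sigma,\tau)+d(\rho,\tau)-d(\rho,\sigma).
$$
This cochain is cohomologous to $w$.
It is at most $1$ in both directions, so its values are $0$ and $\pm1$.
We call the face between $\sigma$ and $\tau$ \emph{outgoing}, \emph{neutral} or \emph{incoming} at $\sigma$ when $w_\rho(\sigma,\tau)$ is $1$, $0$ or $-1$, respectively.

Every $\sigma\ne\rho$ has an incoming face, namely the last one crossed by a cheapest walk from $\rho$.
Every face of $\rho$ is outgoing at $\rho$, since $d(\rho,\tau)+\ell(\tau,\rho)\ge2$.

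\begin{proposition}\label{prop:inequality}
We have $\langle u,w\rangle\le\kappa$.
\end{proposition}
\begin{proof}
Fix a root $\rho$.
Let $B_\sigma$ be the set of outgoing faces of $\sigma$, and $B'_\sigma$ the set of its outgoing or neutral faces.
Each face of $X$ occurs exactly twice among all these sets, and the two occurrences of a neutral face have opposite orientations.
Hence
$$
    2\langle u,w\rangle=\sum_\sigma\bigl(u(\partial B_\sigma)+u(\partial B'_\sigma)\bigr).
$$
Lemma~\ref{lem:disk} applies to every term except the two belonging to $\rho$.
If the vertex $p$ is interior to $n_p$ of the sets, counted with multiplicity, we obtain
\begin{equation}\label{eq:count}
    2\langle u,w\rangle\le 2\sum_f(|f|-2)-2\sum_pn_p+8.
\end{equation}

It remains to show that $n_p\ge2$.
Consider the subgraph of $\Gamma^\ast$ formed by the $3$-cells and faces containing $p$, with its non-neutral edges directed by $w_\rho$.
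It has no directed cycle, so it has a source, meaning a cell $\sigma$ with no incoming edge.
For each source, $p$ is interior to $B'_\sigma$.
If $\sigma$ is the only source, then all the other cells are reached from it by directed paths.
A neutral edge at $\sigma$ would then close up a walk of cost $1$.
So there is no such edge, and $p$ is also interior to $B_\sigma$.
\end{proof}

\subsection{The case of equality}
The main point is that equality excludes neutral faces.
To see this we vary the root.

\begin{lemma}\label{lem:roots}
Let $A$ be a nonempty set of faces of a $3$-cell $\sigma$.
For some root $\rho\ne\sigma$, exactly one face of $A$ is incoming at $\sigma$.
\end{lemma}
\begin{proof}
The faces in $A$ lead to distinct neighbors of $\sigma$, since $\Gamma^\ast$ has no multiple edges.
Take one of them, $\rho$, as the root.
Its own face is incoming at $\sigma$.
If the face of another such neighbor $\rho'$ is also incoming, then
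$$
    d(\rho,\rho')+\ell(\rho',\sigma)=d(\rho,\sigma)=\ell(\rho,\sigma).
$$
If this happened for every choice of $\rho$, we would find a periodic sequence of neighbors $\rho_j\ne\rho_{j+1}$ with $\sum_j d(\rho_j,\rho_{j+1})=0$ over a period.
This gives a closed walk of positive length and cost zero, which is impossible.
\end{proof}

\begin{proposition}\label{prop:equality}
Suppose that $\langle u,w\rangle=\kappa$.
After adding coboundaries, $u$ and $w$ come from orderings of the vertices and of the $3$-cells with the following properties.
\begin{enumerate}
\item If $\sigma$ is not the first $3$-cell, the faces which it shares with later $3$-cells form disks with tight boundaries and no common edges.
The interior vertices of these disks lie in no earlier $3$-cell.
\item Any two faces of a $3$-cell $\sigma$ are separated by a tight cycle in $\partial\sigma$.
\item For every $3$-cell $\sigma$, each vertex of $\partial\sigma$ except the first is joined to an earlier vertex by an edge of $\partial\sigma$.
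\end{enumerate}
\end{proposition}
\begin{proof}
For every root $\rho$, we must have $n_p=2$ for all $p$, and equality in Lemma~\ref{lem:disk} for $B_\sigma$ and $B'_\sigma$ whenever $\sigma\ne\rho$.

Call a face $f$ \emph{odd} if $u(\partial f)-|f|$ is odd.
Each $3$-cell has an even number of odd faces.
The equality $u(\partial B'_\sigma)=\varphi(B'_\sigma)$ shows that $B'_\sigma$ also contains an even number of them.
Thus, for every root $\rho\ne\sigma$, an even number of odd faces are incoming at $\sigma$.
By Lemma~\ref{lem:roots}, there are no odd faces.
Face boundaries generate the first homology of $\Gamma$, so $u(\gamma)\equiv|\gamma|\pmod2$ for every closed walk.

The same argument applies to the dual decomposition.
It shows that every closed walk in $\Gamma^\ast$ has even cost, and hence crosses an even number of neutral faces.
The non-neutral edges connect every $3$-cell to the root.
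So there are no neutral faces, and $w_\rho$ is an acyclic orientation for every $\rho$.
Fix a root and extend this orientation to an ordering of the $3$-cells.
Dually, fix a root vertex to obtain an ordering of the vertices.

Now $n_p=2$ says that there is exactly one source among the $3$-cells containing~$p$.
It must be the first of these cells.
Together with Lemma~\ref{lem:disk}, this proves (1), and the dual statement about sources is (3).
For (2), use Lemma~\ref{lem:roots} to choose a root for which one of the two faces is incoming and the other is outgoing.
The component of $B_\sigma$ containing the outgoing face has the required boundary.
\end{proof}

\section{Fibered walls}

In this section we assume the conclusions of Proposition~\ref{prop:equality}.
Let $h(p)\in\Z$ be the position of the vertex $p$ in the ordering.

Let $S$ be a subcomplex of $X$ which is a $2$-sphere, and let $D\subset S$ be a disk bounded by a cycle $\gamma$.
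The curve in $\partial P(S)$ which runs through the facets of the vertices and edges of $\gamma$ spans a disk $P(\gamma)\subset P(S)$.
This disk cuts off a ball $P(D)$, whose facets depend only on $D$.
The preimage $N(D)\subset N(S)$ of $P(D)$ is bounded by two copies $\Sigma_\gamma^\pm$ of $\Sigma_\gamma$, which are exchanged by $r_2$.
The walls of the faces of $D$ cut $N(D)$ in half, so with compatible orientations
\begin{equation}\label{eq:sum}
    [\Sigma_\gamma^+]=[\Sigma_\gamma^-]=\sum_{f\subset D}[\Sigma_f].
\end{equation}
For disks with disjoint interiors, we choose the manifolds $N(D)$ to be disjoint.

\begin{definition}\label{def:good}
A pair $(\alpha,\beta)$ of a closed $1$-form and a closed $2$-form on $N(S)$ is \emph{good} if $\alpha\wedge\beta$ is nowhere zero and, for every oriented face $f$ of $S$,
$$
    [\alpha]|_{\Sigma_f}=[h],\qquad \int_{\Sigma_f}\beta=u(\partial f),\qquad \eu(\Sigma_f)=-2u(\partial f).
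$$
Here $\eu$ is the Euler class of $\ker\alpha$, oriented by $\beta$.
We also say that $\beta$ is good.
\end{definition}

The first condition is equivalent to $[\alpha]\in[h]+H^1(\Theta_2)$.
Since $r_2$ fixes each $\Sigma_f$ pointwise, it takes good pairs to good pairs.

\begin{lemma}\label{lem:cell}
For every $3$-cell $\sigma$ of $X$, there is a good pair on $N(\partial\sigma)$.
\end{lemma}
\begin{proof}
Put $S=\partial\sigma$.
Triangulate each face by the diagonals from its first vertex, and extend $h$ linearly over the triangles.
Direct the level curves so that higher values lie to their left.
The component of the level set through a vertex $p$ is a possibly empty bouquet of \emph{loops} based at $p$.
Each loop starts in a triangle $\Delta$ with middle vertex $p$ and $u(\partial\Delta)=-1$, and ends in one with middle vertex $p$ and $u(\partial\Delta)=1$.
Here $u$ is extended to the diagonals by the ordering.
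Each triangle occurs exactly once in this way.

\emph{Step 1. There is a function $a$ on the faces which is larger at the end of each loop than at its start.}
First, the two end faces of a loop at $p$ are distinct.
Otherwise the two end triangles share a diagonal $qp$, where $q$ is the first vertex of the face.
By Proposition~\ref{prop:equality}(3), this diagonal extends to a simple closed curve on which $h<h(p)$ except at $p$.
That curve separates the two triangles and meets the loop only at $p$, a contradiction.

Next, let $\gamma\subset S$ be a tight cycle, with the disk $D_\gamma$ on its left.
If $p\notin\gamma$, the two end faces lie on the same side of $\gamma$.
If $p\in\gamma$, then away from $p$ the loop can cross $\gamma$ only on its descending edge, where it enters $D_\gamma$.
So the loop cannot start in $D_\gamma$ and end outside it.
By Proposition~\ref{prop:equality}(2), the number $a(f)$ of disks $D_\gamma$ containing $f$ has the required property.

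\emph{Step 2. A closed form with saddle circles.}
Cutting $S$ along the bouquets leaves annuli of level curves.
For each annulus take a prism, the product of a polygon with the corresponding interval of values of $h$.
The sides of the polygon record the edges and faces which a level curve meets.

At a vertex $p$, take the facet of $p$, which is a polygon, and join the two ends of each loop by a chord.
Since the loops lie in a sphere, these chords can be chosen disjoint.
They cut the facet into regions, one for each annulus adjacent to the bouquet.
The end of the corresponding prism is the union of this region with one polygon for each adjacent loop, attached along its chord.
The polygon of a loop occurs in one prism below the level $h(p)$ and in one above it, and we glue these two copies.
The prisms are glued in the pattern of a tree.
The result is a ball with the facets of $P(S)$.

Thus $h$ extends to $P(S)$ as the height in the prisms.
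The forms $\frac12(-1)^{g_0}dh$ on the chambers $g$ glue to a closed form $\theta$ on $N(S)$ in the class $[h]$.
It vanishes only on the circles lying over the chords.
Four half-spaces are glued cyclically around such a circle, so near it there are coordinates $(t,z)\in S^1\times\mathbb C$ with $\theta=d\operatorname{Re}(z^2)$.
We let $t$ increase from the start face to the end face in the chambers with $g_2=0$.
In these coordinates the walls are slices $t=\mathrm{const}$.

\emph{Step 3. Perturbation.}
By Step 1, $[a]$ is positive on each of these circles.
Represent it by a closed form $\zeta$ which is a positive constant multiple of $dt$ near each circle.
For small rational $\varepsilon>0$, the form $\alpha=\theta+\varepsilon\zeta$ is nowhere zero and defines a fibration over $S^1$.

The wall $\Sigma_f$ is tangent to the fibers exactly where it meets the circles.
There are two such points for each triangle $\Delta$ of $f$.
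They are saddles, and their sign is $u(\partial\Delta)$ when the walls are cooriented out of the chambers with $g_2=0$.
By~\eqref{eq:index}, one orientation of the fibers gives $\eu(\Sigma_f)=-2u(\partial f)$ for all $f$.
Since $S$ contains a tight cycle, $\eu\ne0$, so the fibers are not tori.
They are not spheres because $N(S)$ is aspherical.
Hence $-\eu/2$ is positive on the fiber, and Theorem~\ref{thm:Sullivan} provides $\beta$ in this class.
\end{proof}

The next lemma lets us cut along any tight cycles, regardless of how a good pair was constructed.
For each tight cycle $\gamma$, fix on $\Sigma_\gamma$ a positive area form $\omega_\gamma$ of total area $|\gamma|-2$, and a closed $1$-form $\eta_\gamma$ in the class $[h]$.
A \emph{deformation} is a smooth path of pairs of closed forms $(\alpha_t,\beta_t)$ such that $\alpha_t\wedge\beta_t$ is nowhere zero and $[\beta_t]$ is constant.

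\begin{lemma}\label{lem:adapt}
Let $D_1,\dots,D_n\subset S$ be disks with disjoint interiors, bounded by tight cycles $\gamma_1,\dots,\gamma_n$.
Every good pair on $N(S)$ can be deformed to a good pair which equals $(ds+\eta_{\gamma_i},\omega_{\gamma_i})$ on a collar of each $\Sigma^\pm_{\gamma_i}$, where $s$ is the collar coordinate.
\end{lemma}
\begin{proof}
Orient $N(S)$ by $\alpha\wedge\beta$.
After a small change of $\alpha$ within the classes $[h]+H^1(\Theta_2)$, it defines a fibration over $S^1$ with connected fibers.
Let $\Sigma$ be the union of the surfaces $\Sigma^\pm_{\gamma_i}$.
By~\eqref{eq:sum} and tightness,
$$
    \eu(\Sigma^\pm_{\gamma_i})=4-2|\gamma_i|=\chi(\Sigma_{\gamma_i})
    \quad\text{and}\quad
    \int_{\Sigma^\pm_{\gamma_i}}\beta=|\gamma_i|-2>0.
$$
Moreover, $[\alpha]$ restricts to $[h]\ne0$ on each component.
So Theorem~\ref{thm:RT} applies.
After an isotopy of the pair, there is a vector field $v$ positively transverse to $\Sigma$ with $\alpha(v)=1$.
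Its flow gives a collar on which $\alpha=ds+\eta$, where $\eta=\alpha|_\Sigma$.

We now spin the fibers around $\Sigma$.
Choose a smooth function $\phi(s)\ge0$ which equals $1$ near the ends of the collar and vanishes only at $s=0$.
Let $\mathcal F$ be the foliation defined by $ds+\phi\eta$ on the collar and by $\alpha$ elsewhere.
The components of $\Sigma$ are leaves.
Every fiber meets $\Sigma$, so every other leaf of $\mathcal F$ meets the part $s\ne0$ of the collar.
There the holonomy along a loop of nonzero $\eta$-period translates the coordinate $\int ds/\phi$, which is unbounded as $s\to0$.
A short transversal therefore has infinitely many disjoint images inside a compact transversal.
It follows that every transverse invariant measure is supported on $\Sigma$.
By Theorem~\ref{thm:Sullivan}, the class $[\beta]$ contains a form $\beta'$ which is positive on $\mathcal F$.

Let $\phi'$ be a positive function close to $\phi$ and equal to $1$ near the ends.
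The closed form $\alpha'$ given by $ds/\phi'+\eta$ on the collar, and by $\alpha$ elsewhere, satisfies $\alpha'\wedge\beta'>0$.
The forms $\alpha_t=(1-t)\alpha+t\alpha'$ are nowhere zero.
The inequality $[\alpha_t]\cdot[\beta]>0$ holds for $t=0,1$, and hence for all $t\in[0,1]$.
By Theorem~\ref{thm:Sullivan}, each $\alpha_t$ admits a form $\beta_t\in[\beta]$ with $\alpha_t\wedge\beta_t>0$.
This condition is open in $t$ and convex in $\beta_t$.
A partition of unity in $t$ thus gives a deformation from $(\alpha,\beta)$ to $(\alpha',\beta')$.

Finally, choose a new collar of $\Sigma$ by flowing along $\ker\beta'$.
By Moser's theorem for area forms, after an isotopy we have $\beta'=\omega_{\gamma_i}$ on it.
There $\alpha'=\eta_{\gamma_i}+dG$ with $\partial_sG>0$.
Replace $G$ by a function with positive $s$-derivative which equals $s$ near $s=0$, and equals $G\pm c$ near the two ends, for a large constant $c$.
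Linear interpolation makes this a deformation.

Throughout, $\eu$ and $[\beta]$ were unchanged.
After the initial perturbation, $[\alpha]$ changed only by classes dual to components of $\Sigma$, which miss the walls $\Sigma_f$.
So the final pair is good.
\end{proof}

\section{The classification}

We keep the assumptions of the previous section and construct a symplectic form on $M(X)$.

\subsection{Adding one cell at a time}
Let $\sigma_1,\dots,\sigma_C$ be the $3$-cells in order.

\begin{lemma}\label{lem:peeling}
For each $j\ge1$, the cells $\sigma_{j+1},\dots,\sigma_C$ can be grouped into $3$-balls with disjoint interiors, each of whose boundary faces lies in one of $\sigma_1,\dots,\sigma_j$.

In passing from $j$ to $j+1$, only the ball $U$ containing $\sigma=\sigma_{j+1}$ changes.
It is cut into $\sigma$ and balls $U_1,\dots,U_n$, where $n\ge0$, by properly embedded disks $D_i\subset\partial\sigma$ with disjoint interiors and tight boundaries $\gamma_i$.
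Here $\partial U_i=D_i\cup E_i$, and the $E_i\subset\partial U$ are disks with disjoint interiors.
\end{lemma}
\begin{proof}
For $j=1$, the closure of the complement of $\sigma_1$ is a ball by Alexander's theorem.
For the inductive step, the faces of $\sigma$ in $\partial U$ are exactly those shared with earlier cells.
If these are all its faces, then $U=\sigma$.
Otherwise the remaining faces form the disks of Proposition~\ref{prop:equality}(1).
Their boundaries lie in $\partial U$, and their interior vertices do not.
So an interior edge of such a disk which lies in $\partial U$ is a chord of the disk.

A chord cuts a tight cycle $\gamma$ into cycles $\gamma',\gamma''$ with $|\gamma'|+|\gamma''|=|\gamma|+2$ and $u(\gamma')+u(\gamma'')=u(\gamma)$.
By admissibility both are tight.
Cutting along all the chords which lie in $\partial U$ therefore gives disks $D_i$ with tight boundaries $\gamma_i=D_i\cap\partial U$.
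By Alexander's theorem, each $D_i$ cuts off from $U$ a ball $U_i$ on the side opposite to~$\sigma$.
\end{proof}

We call the balls of Lemma~\ref{lem:peeling} \emph{active}.
Let $X_j$ be the regular cell decomposition obtained from $X$ by making each active ball a single $3$-cell.
Then $X_C=X$, and $M(X_1)=S^1\times N(\partial\sigma_1)$.

In the notation of the lemma, put $Y_i=N(E_i)\subset N(\partial U)$, and let $Y_0$ be the closure of the complement of their union.
Let $R$ be a rectangle with an open disk removed.
Form a $4$-manifold $W$ from the pieces
\begin{equation}\label{eq:pieces}
    Y_0\times[-1,1],\qquad Y_i\times[-2,2],\qquad N(D_i)\times\R/2\Z,\qquad \Sigma^\pm_{\gamma_i}\times R,
\end{equation}
where $1\le i\le n$.
The piece $\Sigma^\pm_{\gamma_i}\times R$ is attached along the left side of $R$ to $Y_i\times[-2,2]$, along the right side to $Y_0\times[-1,1]$, and along the inner circle to $N(D_i)\times\R/2\Z$.
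The top and bottom sides remain free, so $\partial W$ consists of two copies of $N(\partial U)$.

\begin{lemma}\label{lem:surgery}
The manifold $M(X_{j+1})$ is obtained from $M(X_j)$ by replacing a collar of the wall of $U$ with $W$.
The wall of $U_i$ is the union of $Y_i\times\{0\}$, a slice $N(D_i)\times\{\mathrm{pt}\}$, and $\Sigma^\pm_{\gamma_i}\times J$, where $J\subset R$ is an arc from the left side to the inner circle.
\end{lemma}
\begin{proof}
In the facet $P(\partial U)$ of $P(X_j)$, thicken each disk $P(\gamma_i)$ to a slab $P(\gamma_i)\times[0,1]$.
Inserting $D_i$ divides this slab into the handles of $D_i$ times $[0,1]$.
Thus $P(X_{j+1})$ is obtained by gluing $P(D_i)\times[0,1]$ onto the slab.
Its two ends become parts of the facets of $U_i$ and $\sigma$.

Now assemble the chambers.
They are no longer glued along the slab, so the collar of the wall is slit open along $\Sigma^\pm_{\gamma_i}\times[0,1]$.
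A neighborhood of each opened slit is $\Sigma^\pm_{\gamma_i}\times R$.
The copies of $P(D_i)\times[0,1]$ form $N(D_i)\times S^1$, attached to these two openings.
The description of the wall follows from that of its facet.
\end{proof}

\subsection{Construction of the symplectic form}

\begin{proposition}\label{prop:construction}
For each $j$, the manifold $M(X_j)$ has a symplectic form whose restriction to the wall of every active ball is good.
\end{proposition}
\begin{proof}
For $j=1$, take $\beta+dt\wedge\alpha$, where $(\alpha,\beta)$ is given by Lemma~\ref{lem:cell}.
Assume the statement for $j$, and use the notation above.
If $n=0$ there is nothing to prove.
All changes below take place near the wall of $U$, so the other walls are unaffected.

We first prepare this wall.
Apply Lemma~\ref{lem:adapt} to its good pair and the disks $E_i$.
Let $(\alpha_t,\beta_t)$, for $t\in[-1,1]$, run through the resulting deformation and back.
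Write $\beta_t=\beta_{-1}+d\mu_t$.
On $N(\partial U)\times[-1,1]$ the form
$$
    \beta_t+dt\wedge(\partial_t\mu_t+c\,\alpha_t)
$$
is closed, and it is symplectic for large $c$.
Cut $M(X_j)$ along the wall and insert this product, taking its middle slice as the new wall.
We may thus assume that the good pair on the wall equals $(ds+\eta_{\gamma_i},\omega_{\gamma_i})$ near each $\Sigma^\pm_{\gamma_i}$.

By Lemmas~\ref{lem:cell} and~\ref{lem:adapt}, $N(\partial\sigma)$ also has a good pair of this form near $\partial N(D_i)$.
Restrict it to $N(D_i)$.
By Stokes' theorem, $\partial_s$ points inward along one boundary component of $N(D_i)$ and outward along the other.
The same holds for $Y_i$.
Applying $r_2$ to the pair on $N(D_i)$ if necessary, we arrange that $\partial_s$ enters $N(D_i)$ along the copy of $\Sigma_{\gamma_i}$ where it leaves $Y_i$.

Give each of the first three kinds of pieces in~\eqref{eq:pieces} the form $\beta+dt\wedge\alpha$, where $t$ is the coordinate on its second factor.
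Near the attaching regions this form is
$$
    \omega_{\gamma_i}+dt\wedge\eta_{\gamma_i}+dt\wedge ds.
$$
On one copy of $R$, the vector field $\partial_s$ enters through the left side and leaves through the right side and the inner circle.
On the other copy all three directions are reversed.
Direct $t$ on the inner circle so that $dt\wedge ds$ gives the same orientation of $R$ near all three attaching regions.
The same direction works for both copies.
Then $dt\wedge ds$ extends to an area form $\omega_R^\pm$ on each copy.

The left side of $R$ has $t$-length $4$, while the right side and the inner circle each have length $2$.
These lengths balance, so $dt$ extends to a closed $1$-form $\tau$ on $R$ whose restrictions to the top and bottom sides vanish.
On $\Sigma^\pm_{\gamma_i}\times R$ put
$$
    \omega_{\gamma_i}+\tau\wedge\eta_{\gamma_i}+\omega_R^\pm .
$$
This form is closed, and its square is $2\,\omega_{\gamma_i}\wedge\omega_R^\pm$.
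We have obtained a symplectic form on $W$.
On both boundary components it restricts to $\beta$, up to a stretching of the collars of the $\Sigma^\pm_{\gamma_i}$.
Gluing $W$ into the cut manifold gives a symplectic form on $M(X_{j+1})$, by Lemma~\ref{lem:surgery}.

It remains to examine the wall of $U_i$.
On $Y_i$ and $N(D_i)$ we keep the given pairs.
Over $\Sigma^\pm_{\gamma_i}\times J$, extend $\alpha$ by $ds+\eta_{\gamma_i}$, where $s$ parametrizes $J$.
There
$$
    (ds+\eta_{\gamma_i})\wedge(\omega_{\gamma_i}+\tau\wedge\eta_{\gamma_i})=ds\wedge\omega_{\gamma_i}\ne0.
$$
For each face $f$ of $\partial U_i$, the surface $\Sigma_f$ lies in the interior of $Y_i$ or of $N(D_i)$.
So the three conditions of Definition~\ref{def:good} are inherited, and the new pair is good.
\end{proof}

The obstruction and the construction together give the classification.

\begin{theorem}\label{thm:main}
Let $X$ be a regular cell decomposition of $S^3$ whose graph and dual graph have no multiple edges.
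Then~\eqref{eq:main} holds for all orderings of the vertices and the $3$-cells, and the following are equivalent.
\begin{enumerate}
\item The small cover $M(X)$ is symplectic.
\item The small cover $M(X)$ has a nonzero Seiberg--Witten invariant.
\item Equality holds in~\eqref{eq:main} for some pair of orderings.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality is a special case of Proposition~\ref{prop:inequality}.
Since $b_2^+>1$, Theorem~\ref{thm:SW} shows that (1) implies (2).
If (2) holds, Propositions~\ref{prop:obstruction} and~\ref{prop:inequality} give admissible cochains with $\langle u,w\rangle=\kappa$, and Proposition~\ref{prop:equality} gives (3).
If (3) holds, then Proposition~\ref{prop:equality} applies, and Proposition~\ref{prop:construction} with $j=C$ gives (1).
\end{proof}

\section{The Tomei manifold and other examples}

\begin{example}\label{ex:pyramid}
Let $X$ be the boundary of the pyramid over a convex $3$-polytope $Q$ with $n$ edges.
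Euler's formula gives $\kappa=n-2$.
Order the vertices of $Q$ so that the first and the last are joined by an edge $e_0$, and every other vertex has both an earlier and a later neighbor.
Such an ordering exists for every $2$-connected graph, by an ear decomposition.
Reversing $e_0$ makes the directed graph of $Q$ strongly connected, so its planar dual becomes acyclic.
We can therefore order the faces of $Q$ so that, at every edge except $e_0$, the earlier face is on the left.

Put the apex last among the vertices.
Put $Q$ first among the $3$-cells, and order the other $3$-cells like the faces of $Q$.
The faces of $Q$ contribute a total of zero to~\eqref{eq:main}.
For a suitable orientation of $S^3$, the triangle over $e_0$ contributes $-1$, and each of the other $n-1$ lateral triangles contributes $1$.
Hence $M(X)$ is symplectic.
\end{example}

\begin{corollary}\label{cor:tomei}
The four-dimensional Tomei manifold is symplectic.
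None of its finite covers admits a map of nonzero degree from a closed K\"ahler surface or from a product of closed manifolds of positive dimensions.
\end{corollary}
\begin{proof}
The $4$-simplex is a pyramid, so Example~\ref{ex:pyramid} applies.
By~\cite{Gaifullin}, each finite cover of the Tomei manifold has a further finite cover which maps with nonzero degree to a closed real hyperbolic $4$-manifold.
A closed real hyperbolic $4$-manifold is dominated neither by a K\"ahler surface~\cite{CT} nor by a product~\cite{KL}.
Pulling back the covers proves the second statement, since every finite cover of a product is finitely covered by a product.
\end{proof}

For a triangulation $T$ the criterion takes a simpler form.
An ordering of the vertices orients each triangle.
Direct the dual edge of the triangle away from the tetrahedron which induces this orientation.
If the vertices are placed in order on a circle, each tetrahedron becomes a convex quadrilateral.
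Its incoming triangles contain one diagonal, and its outgoing triangles contain the other.

\begin{corollary}\label{cor:simplicial}
Let $T$ be a triangulation of $S^3$ with $m$ vertices.
For any ordering of the vertices, at least $m-2$ arrows must be deleted from the directed dual graph to make it acyclic.
The small cover $M(T)$ is symplectic if and only if $m-2$ arrows suffice for some ordering.
\end{corollary}
\begin{proof}
If an ordering of the tetrahedra has $s$ backward arrows, the left side of~\eqref{eq:main} is $F-2s$.
The right side is $\kappa=F-2(m-2)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The facets of the cyclic $4$-polytope with $m$ vertices are the four-element sets $\{i,i+1,j,j+1\}$, with indices modulo $m$.
Use the natural ordering.
Up to reversing all arrows, the outgoing triangles contain the diagonal $\{i+1,j+1\}$, and each arrow advances one or both of $i,j$ by one.
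Delete the arrows through the $m-2$ triangles $\{1,j,j+1\}$ with $2\le j\le m-1$.
Along every other arrow $i+j$ increases, if we take $1\le i,j\le m$.
So the associated small cover is symplectic.
\end{example}

\begin{example}
Label the vertices of the four-dimensional cross-polytope by $\Z/8\Z$, with $i$ opposite to $i+4$, and use the natural ordering.
Its facets are $x_i=\{i,i+1,i+2,i+3\}$ and $y_i=\{i,i+2,i+3,i+5\}$.
Up to reversal, the arrows are
$$
    x_i\to x_{i+1},\qquad x_i\to y_{i-2},\qquad y_i\to x_i,\qquad y_i\to y_{i+3}.
$$
Assign to $x_i$ and $y_i$ the residues of $3i+1$ and $3i$ in $\{0,\dots,7\}$.
The four kinds of arrows add $3,1,1,1$ modulo $8$, so exactly six arrows fail to increase this number.
Thus the cross-polytope, and by duality the cube, gives a symplectic small cover.
\end{example}

Recall that a pure $d$-dimensional simplicial complex is \emph{constructible} if it is a simplex, or a union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex.

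\begin{corollary}\label{cor:knot}
Let $T$ be a triangulation of $S^3$.
If $M(T)$ is symplectic, then $T$ is constructible.
In particular, if $T$ contains a knotted cycle of three edges, then all Seiberg--Witten invariants of $M(T)$ vanish.
\end{corollary}
\begin{proof}
Triangulated $2$-disks and $2$-spheres are constructible.
By Lemma~\ref{lem:peeling} and downward induction, so is every active ball, and hence so is $T$.
Hachimori and Ziegler~\cite{HZ} showed that triangulations with a knotted cycle of three edges exist and are not constructible.
The last statement follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The non-symplectic small covers of Corollary~\ref{cor:knot} are aspherical and cohomologically symplectic, and their Euler characteristics are divisible by four.
So neither the flagness obstruction nor the divisibility obstruction of~\cite{Choi} detects them.
We do not know whether the boundary of a convex polytope can fail the criterion of Theorem~\ref{thm:main}.
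\end{remark}

\begin{thebibliography}{99}

\bibitem{CT} J.~A. Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989).

\bibitem{Choi} S.~Choi, \emph{Symplectic small covers in dimension four}, arXiv:2605.01275.

\bibitem{Choi2} S.~Choi, \emph{Symplectic and projective small covers over products of polygons}, arXiv:2605.22554.

\bibitem{CP} S.~Choi and H.~Park, \emph{Multiplicative structure of the cohomology ring of real toric spaces}, Homology Homotopy Appl. \textbf{22} (2020).

\bibitem{Davis} M.~W. Davis, \emph{Some aspherical manifolds}, Duke Math. J. \textbf{55} (1987).

\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991).

\bibitem{FM} R.~H. Fox and J.~W. Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966).

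\bibitem{Gaifullin} A.~A. Gaifullin, \emph{The manifold of isospectral symmetric tridiagonal matrices and realization of cycles by aspherical manifolds}, Proc. Steklov Inst. Math. \textbf{263} (2008).

\bibitem{Gompf} R.~E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. (2) \textbf{142} (1995).

\bibitem{Gotay} M.~J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982).

\bibitem{HZ} M.~Hachimori and G.~M. Ziegler, \emph{Decompositions of simplicial balls and spheres with knots consisting of few edges}, Math. Z. \textbf{235} (2000).

\bibitem{Ishida} H.~Ishida, \emph{Symplectic real Bott manifolds}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{Kalai} G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988).

\bibitem{KL} D.~Kotschick and C.~L\"oh, \emph{Fundamental classes not representable by products}, J. Lond. Math. Soc. (2) \textbf{79} (2009).

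\bibitem{KM1} P.~B. Kronheimer and T.~S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{KM2} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem{LM1} F.~Lin and B.~Martelli, \emph{Adjunction inequalities and the Davis hyperbolic four-manifold}, preprint, 2025.

\bibitem{LM2} F.~Lin and B.~Martelli, \emph{Symplectic four-manifolds and hyperbolic $\pi$-orbifolds}, arXiv:2610.15698.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Higher type adjunction inequalities in Seiberg--Witten theory}, J. Differential Geom. \textbf{55} (2000).

\bibitem{Roussarie} R.~Roussarie, \emph{Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem{Sullivan} D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976).

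\bibitem{Taubes} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{Thurston} W.~P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\bibitem{Tomei} C.~Tomei, \emph{The topology of isospectral manifolds of tridiagonal matrices}, Duke Math. J. \textbf{51} (1984).

\end{thebibliography}

\end{document}
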